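\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\QSh}{\mathbf{QSh}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\QDesc}{\mathbf{QDesc}}
\newcommand{\ST}{\mathbf{ST}}
\renewcommand{\S}{\mathfrak{S}}
\newcommand{\tdelta}{\tilde{\Delta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\leaf}{\mathord{|}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}

\title{Short proofs in the Lie theory of quasi-shuffle bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

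\section{Introduction}

A product of two iterated integrals expands as a sum over shuffles. For iterated sums the indices may coincide, and quasi-shuffles appear instead. The first rule is encoded by the Hopf algebra $\Sh=\FQSym$ of permutations \cite{MR}, the second by the Hopf algebra $\QSh=\WQSym$ of packed words \cite{NT2}. In characteristic zero, the shuffle and quasi-shuffle bialgebras on a commutative algebra are isomorphic, through the exponential map of Newman--Radford \cite{NR} and Hoffman \cite{Hoffman}.

Foissy and Patras \cite{FP} built a Lie theory for quasi-shuffle bialgebras around these objects. None of their statements is labelled as the main one. We take as main theorem that of their Section 7, which lifts the exponential map to an equivariant embedding of Hopf algebras $\Phi:\Sh\longrightarrow\QSh$. Their structure theorem and their description of the quasi-shuffle descent algebra could also claim this title, so we reprove them as well. No result of \cite{FP} is used.

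The proof of the main theorem in \cite{FP} expands $\Phi(\sigma\star\tau)$ and $\Phi(\sigma)\star\Phi(\tau)$, identifies the packed words that occur, and matches their coefficients by counting shuffles. The embedding had been obtained in \cite{FPT} from the deformations of the shuffle product, where the exponential map is also handled by comparing coefficients. Another route to Hoffman's isomorphism goes through a universal property of quasi-shuffle bialgebras \cite{Foissy22}. Our proof rests on one observation: if linear combinations of packed words are read as functions of a word $x$, then
$$\Phi f(x)=\int_{(0,1)^n}f(x+t)\,dt .$$
In other words, $\Phi$ breaks ties at random. Each assertion of the theorem is then a one-line property of this integral, and no coefficient of a product or of a coproduct has to be computed.

Reading packed words as functions is a rewording of their polynomial realization \cite{NT2}; see also \cite{NO}. Random tie-breaking is a standard device of statistics. The closest relative of our formula is the result of Diehl, Ebrahimi-Fard and Tapia \cite{DET} that Hoffman's map relates the iterated sums of a time series to the iterated integrals of its linear interpolation. To our knowledge, the formula has not been used to prove the theorem on $\Phi$.

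For the other two results, the gain comes from putting classical arguments to use. The structure theorem is due to Loday \cite{Loday}, who deduced it in characteristic zero from his theory of generalized bialgebras. Its coalgebra part is also in \cite[Prop.~29]{Foissy10}. We notice that the augmentation ideal is a Hopf module, so that the argument of Larson and Sweedler \cite{LS} replaces the inductions by which \cite{FP} construct and study the projection on the primitives. For the freeness of the descent algebra, we use the disjoint supports argument that Novelli and Thibon \cite{NT1} gave for one generator. Both \cite{NT1} and \cite{FP} rely on the description of free tridendriform algebras by Loday and Ronco \cite{LR}. Here this description is a by-product.

Section \ref{sect:2} introduces the functions, and Section \ref{sect:3} proves the main theorem. These two sections can be read on their own. Section \ref{sect:4} treats the structure theorem and the two generating families of the descent algebra, and Section \ref{sect:5} its freeness. The results of \cite{FP} on coalgebra endomorphisms, coderivations and bidendriform structures are not discussed.

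\ \\
{\bf Notations and conventions.}
The ground field $k$ has characteristic zero in Section \ref{sect:3} and is arbitrary elsewhere. We put $[n]=\{1,\ldots,n\}$. A \emph{word} is a finite sequence of real numbers, and $xy$ is the concatenation of $x$ and $y$. Words of the same length are added letter by letter. We write $x<y$ if every letter of $x$ is smaller than every letter of $y$.

\section{Packed words as functions}\label{sect:2}

The word $\pack(x)$ is obtained from $x$ by replacing its smallest letter by $1$, the next smallest by $2$, and so on: $\pack(7,4,7,0)=(3,2,3,1)$. A word is \emph{packed} if $\pack(x)=x$. Packed words of length $n$ are the surjections from $[n]$ to some $[m]$, and those with distinct letters are the permutations.

\begin{defi}
The Hopf algebra $\QSh$ has the packed words as a basis, the empty word being the unit. Its product and coproduct are:
\begin{align*}
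\sigma\star\tau&=\sum_{\substack{uv\text{ packed}\\ \pack(u)=\sigma,\ \pack(v)=\tau}}uv,&
\Delta(\sigma)&=\sum_{j=0}^{\max(\sigma)}\sigma_{\leq j}\otimes\pack(\sigma_{>j}),
\end{align*}
where $\sigma_{\leq j}$ and $\sigma_{>j}$ are the subwords formed by the letters $\leq j$ and $>j$. The Hopf algebra $\Sh$ has the permutations as a basis. It is defined by the same formulas, $uv$ being required to be a permutation.
\end{defi}

These are the structures of \cite[Sect.~7]{FP}, where $uv$ is written as a (quasi-)shuffle composed with the shifted concatenation of $\sigma$ and $\tau$.

\ \\
{\bf Notations.}
\begin{enumerate}
\item For $f\in\QSh$ and a word $x$, let $f(x)$ be the coefficient of $\pack(x)$ in $f$. For $f\in\Sh$, we use this notation only when $x$ has distinct letters. We put $(f\otimes g)(x,y)=f(x)g(y)$.
\item Let $x,y$ have lengths $p,q$, and let $I\subseteq[p+q]$ have $p$ elements. Then $x\shuffle_I y$ is the word that reads $x$ on the positions in $I$ and $y$ on the others.
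\item If $x$ has length $n$ and $\alpha\in\S_n$, then $x\circ\alpha=(x_{\alpha(1)},\ldots,x_{\alpha(n)})$. On packed words, this action is extended linearly.
\end{enumerate}

An element of $\QSh$ is determined by its values on integer words. An element of $\QSh\otimes\QSh$ is determined by its values on pairs of integer words $x<y$, since translating $y$ does not change $\pack(y)$.

\begin{lemma}\label{functions}
Let $x,y$ be words of lengths $p,q$. The following formulas hold in $\QSh$, and also in $\Sh$ when $xy$ has distinct letters:
\begin{align}
\label{prod}(f\star g)(xy)&=f(x)g(y)&&\text{for $f,g$ of lengths $p,q$},\\
\label{coprod}(\Delta f)(x,y)&=\sum_{I}f(x\shuffle_I y)&&\text{for $x<y$},\\
\label{action}(f\circ\alpha)(x\circ\alpha)&=f(x)&&\text{for $f$ of length $p$ and $\alpha\in\S_p$}.
\end{align}
\end{lemma}

\begin{proof}
Formulas (\ref{prod}) and (\ref{action}) restate the definitions. For (\ref{coprod}), take for $f$ a packed word $\sigma$ of length $p+q$, and let $\sigma_I$ be its subword on the positions in $I$. The terms of $\Delta(\sigma)$ are the tensors $\pack(\sigma_I)\otimes\pack(\sigma_{I^c})$ such that $\sigma_I<\sigma_{I^c}$. As $x<y$, the equality $\pack(x\shuffle_Iy)=\sigma$ means exactly that $\sigma_I<\sigma_{I^c}$, $\pack(\sigma_I)=\pack(x)$ and $\pack(\sigma_{I^c})=\pack(y)$.
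\end{proof}

\section{Comparing the shuffle and quasi-shuffle operads}\label{sect:3}

Let $\sigma\in\S_n$ and let $\tau$ be a packed word of length $n$. As in \cite{FP}, we write $\tau\propto\sigma$ if $\sigma(i)\leq\sigma(j)$ implies $\tau(i)\leq\tau(j)$, and we put $\tau!=\prod_i|\tau^{-1}(i)|!$.

\begin{theo}\label{main}
The linear map
$$\Phi:\left\{\begin{array}{rcl}
\Sh&\longrightarrow&\QSh\\
\sigma&\longmapsto&\displaystyle\sum_{\tau\propto\sigma}\frac{\tau}{\tau!}
\end{array}\right.$$
is an injective morphism of Hopf algebras, and $\Phi(\sigma\circ\alpha)=\Phi(\sigma)\circ\alpha$ for all $\sigma,\alpha\in\S_n$.
\end{theo}

\begin{proof}
All the structure constants are rational, so we may assume that $k=\mathbb{Q}$. Let $x\in\Z^n$, $\tau=\pack(x)$, and let $s$ be uniformly distributed in $(0,1)^n$. Almost surely, $x+s$ has distinct letters. Adding $s$ preserves the strict inequalities between the letters of $x$, and puts each class of equal letters in a uniformly random order, independently of the other classes. So $\pack(x+s)$ is uniformly distributed on the $\tau!$ permutations $\sigma$ such that $\tau\propto\sigma$. This says that, for all $f\in\Sh$:
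\begin{equation}\label{key}
\Phi f(x)=\E\,f(x+s).
\end{equation}
In the sequel, $x,y$ are integer words, and $s,t$ are independent uniform words of the same lengths as $x,y$. The words $st$, $s\shuffle_It$ and $s\circ\alpha$ are then uniform too.

{\it Product.} For $f,g$ of the same lengths as $x,y$, by (\ref{prod}) and independence:
$$\Phi(f\star g)(xy)=\E\big[f(x+s)\,g(y+t)\big]=\Phi f(x)\,\Phi g(y)=(\Phi f\star\Phi g)(xy).$$

{\it Coproduct.} If $x<y$, then $x+s<y+t$. By (\ref{coprod}) and independence:
\begin{align*}
(\Delta\Phi f)(x,y)&=\E\sum_If\big((x+s)\shuffle_I(y+t)\big)\\
&=\E\,(\Delta f)(x+s,y+t)=\big((\Phi\otimes\Phi)\Delta f\big)(x,y).
\end{align*}
The unit and the counit are clearly preserved. So $\Phi$ is a morphism of bialgebras, hence of Hopf algebras.

{\it Equivariance.} By (\ref{action}):
$$\Phi(f\circ\alpha)(x\circ\alpha)=\E\,(f\circ\alpha)\big((x+s)\circ\alpha\big)=\Phi f(x)=\big((\Phi f)\circ\alpha\big)(x\circ\alpha).$$

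{\it Injectivity.} If $x$ is a permutation, there is no tie to break and $\Phi f(x)=f(x)$.
\end{proof}

{\bf Example.} For $x=(1,1,2)$, the word $x+s$ packs to $(123)$ or to $(213)$, each with probability $\frac12$. Accordingly, $(112)$ has coefficient $\frac12$ in $\Phi(123)$ and in $\Phi(213)$, and does not occur in the image of any other permutation.\\

Hoffman's isomorphism follows as in \cite{FP}. We include the deduction. Let $V$ be a commutative algebra, not necessarily unital. A packed word $\tau$ of length $n$ acts on $V^{\otimes n}$ by
$$F_\tau(v_1\ldots v_n)=\Big(\prod_{\tau(i)=1}v_i\Big)\ldots\Big(\prod_{\tau(i)=\max(\tau)}v_i\Big),$$
the products being taken in $V$. The notation $F$ is extended linearly, and $F_\zeta\circ F_\tau=F_{\zeta\circ\tau}$ whenever $\zeta$ has length $\max(\tau)$. Let $\iota_n$ be the identity of $\S_n$. For $u\in V^{\otimes p}$ and $v\in V^{\otimes q}$, the shuffle product $u\shuffle v$ and the quasi-shuffle product $u*v$ are both given by $F_{\iota_p\star\iota_q}(uv)$, with $\star$ taken in $\Sh$ and in $\QSh$ respectively. Replacing $u,v$ by $F_\sigma(u),F_\tau(v)$ gives $F_\sigma(u)*F_\tau(v)=F_{\sigma\star\tau}(uv)$. The coproduct $\Delta$ of $T(V)$ is the deconcatenation.

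\begin{cor}
The map $\phi$ equal to $F_{\Phi(\iota_n)}$ on each $V^{\otimes n}$ is a Hopf algebra isomorphism from $(T(V),\shuffle,\Delta)$ to $(T(V),*,\Delta)$.
\end{cor}

\begin{proof}
By equivariance, $\phi\circ F_\sigma=F_{\Phi(\sigma)}$ for any permutation $\sigma$. Hence:
$$\phi(u\shuffle v)=F_{\Phi(\iota_p\star\iota_q)}(uv)=F_{\Phi(\iota_p)\star\Phi(\iota_q)}(uv)=\phi(u)*\phi(v).$$
Explicitly, $\phi$ cuts a tensor into consecutive blocks in all possible ways, and replaces each block of length $l$ by its product in $V$ divided by $l!$. So it commutes with the deconcatenation. It is the identity modulo shorter tensors, so it is bijective.
\end{proof}

{\bf Remark.} If $s\in(0,1)^n$ is increasing instead of random, ties are broken from left to right, and $f(x+s)$ does not depend on $s$. Subwords of an increasing word are increasing, so the computations for the product and the coproduct remain valid without expectations. They give the usual Hopf embedding of $\FQSym$ into $\WQSym$, denoted by $\Psi$ in \cite[Sect.~13]{FP}.

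\section{The projection on the primitives}\label{sect:4}

\begin{defi}
A noncommutative quasi-shuffle (NQSh, or tridendriform) algebra is a vector space $A$ with three products $\prec,\succ,\bullet$, of sum $\star$, such that $\bullet$ is associative and:
\begin{align*}
(x\prec y)\prec z&=x\prec(y\star z),&(x\bullet y)\prec z&=x\bullet(y\prec z),\\
(x\succ y)\prec z&=x\succ(y\prec z),&(x\prec y)\bullet z&=x\bullet(y\succ z),\\
(x\star y)\succ z&=x\succ(y\succ z),&(x\succ y)\bullet z&=x\succ(y\bullet z).
\end{align*}
It is a quasi-shuffle algebra if $x\succ y=y\prec x$ and $\bullet$ is commutative.
\end{defi}

The product $\star$ is associative. Let $H=k\oplus A$ be the corresponding unital algebra, and put $1\succ x=x\prec1=x$. The left column says that $A$ is an $H$-bimodule. The right column remains true when the element that acts through $\prec$ or $\succ$ belongs to $H$.

\begin{defi}
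A NQSh bialgebra is a NQSh algebra $A$ with a coassociative coproduct $\tdelta(x)=x'\otimes x''$ such that:
\begin{align*}
\tdelta(x\prec y)&=x'\prec y'\otimes x''\star y''+x'\prec y\otimes x''+x\prec y'\otimes y''+x'\otimes x''\star y+x\otimes y,\\
\tdelta(x\succ y)&=x'\succ y'\otimes x''\star y''+x'\succ y\otimes x''+x\succ y'\otimes y''+y'\otimes x\star y''+y\otimes x,\\
\tdelta(x\bullet y)&=x'\bullet y'\otimes x''\star y''+x'\bullet y\otimes x''+x\bullet y'\otimes y''.
\end{align*}
It is connected if each element is killed by some iterate of $\tdelta$. It is a quasi-shuffle bialgebra if $A$ is a quasi-shuffle algebra.
\end{defi}

Let $A$ be a connected NQSh bialgebra and $P=Ker(\tdelta)$ its space of primitive elements. Adding the three relations shows that $H$ is a bialgebra for $\Delta(x)=x\otimes1+1\otimes x+\tdelta(x)$. Its counit is denoted by $\varepsilon$. By connectedness it has an antipode $S$, given on $A$ by $S=\sum_{j\geq1}(-Id_A)^{\star j}$, where the powers are convolution powers for $\tdelta$.

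The space $A\simeq H/k$ is a right $H$-comodule for $\delta(x)=x\otimes1+\tdelta(x)$. We write $\delta(x)=x_0\otimes x_1$ and $\Delta(h)=h_1\otimes h_2$. The first relation of the definition then reads:
\begin{equation}\label{hopfmodule}
\delta(x\prec h)=x_0\prec h_1\otimes x_1\star h_2\qquad(x\in A,\ h\in H).
\end{equation}
So $A$ is a Hopf module over $H$, whose coinvariants are the elements of $P$. The next statement is the theorem of Larson and Sweedler \cite{LS} for this module, with its usual proof.

\begin{prop}\label{projection}
The map $\pi(x)=x_0\prec S(x_1)$ is a projection from $A$ onto $P$. It vanishes on $A\prec A$, and
\begin{equation}\label{fixed}
x=\pi(x)+\pi(x')\prec x''.
\end{equation}
The map $\mu:P\otimes H\longrightarrow A$ sending $p\otimes h$ to $p\prec h$ is bijective.
\end{prop}

\begin{proof}
The antipode reverses products and coproducts. So, by (\ref{hopfmodule}):
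\begin{align*}
\delta(\pi(x))&=x_0\prec S(x_3)\otimes x_1\star S(x_2)=\pi(x)\otimes1,\\
\pi(x\prec h)&=x_0\prec\big(h_1\star S(h_2)\star S(x_1)\big)=\varepsilon(h)\pi(x),\\
\pi(x_0)\prec x_1&=x_0\prec\big(S(x_1)\star x_2\big)=x.
\end{align*}
Moreover, $\pi(p)=p$ for $p\in P$. This proves the first assertions. The map $x\mapsto\pi(x_0)\otimes x_1$ is a right inverse of $\mu$ by the third line. It is a left inverse by the second, since it sends $p\prec h$ to $\pi(p\prec h_1)\otimes h_2=p\otimes h$.
\end{proof}

Equation (\ref{fixed}) is the one by which the projection is defined in \cite[Sect.~6]{FP}.

For a commutative algebra $(V,\bullet)$, the quasi-shuffle bialgebra $T^+(V)$ is the span of the nonempty tensors, with the deconcatenation. Its products, whose sum is $*$, are defined recursively by
$$av\prec bw=a(v*bw),\qquad av\bullet bw=(a\bullet b)(v*w)\qquad(a,b\in V,\ v,w\in T(V)).$$

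\begin{theo}\label{structure}
Let $A$ be a connected quasi-shuffle bialgebra. Then $P$ is stable under $\bullet$, and
$$\theta(a_1\ldots a_n)=a_1\prec(a_2\prec(\ldots\prec a_n)\ldots)$$
defines an isomorphism of quasi-shuffle bialgebras from $T^+(P)$ to $A$.
\end{theo}

\begin{proof}
The stability is read on the formula for $\tdelta(x\bullet y)$. Put $\theta(1)=1$, so that $\theta(aw)=\mu(a\otimes\theta(w))$. As $\mu$ is injective, $\theta$ is injective on the tensors of length $\leq n$, by induction on $n$. Iterating (\ref{fixed}) writes any $x\in A$ as $\theta\big(\pi(x)+\pi(x')\pi(x'')+\ldots\big)$, and the sum is finite by connectedness. So $\theta$ is bijective.

For $a,b\in P$ and $g,h\in H$, we have:
\begin{align*}
\Delta(a\prec h)&=1\otimes a\prec h+a\prec h_1\otimes h_2,\\
(a\prec g)\prec(b\prec h)&=a\prec\big(g\star(b\prec h)\big),\\
(a\prec g)\bullet(b\prec h)&=\big((a\bullet b)\prec g\big)\prec h=(a\bullet b)\prec(g\star h).
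\end{align*}
The first line is (\ref{hopfmodule}), and the others follow from the axioms and the commutativity of $\bullet$. These are the recursions that define the coproduct and the products of $T^+(P)$. By induction on the length, $\theta$ preserves all of them.
\end{proof}

The space $End(A)$ is a NQSh algebra for $(f\diamond g)(x)=f(x')\diamond g(x'')$, where $\diamond\in\{\prec,\succ,\bullet\}$, because $\tdelta$ is coassociative and the axioms do not permute the variables. Suppose that $A=\bigoplus_{n\geq1}A_n$ is a graded NQSh bialgebra. Let $p_n$ be the projection on $A_n$, and let $q_n=\pi\circ p_n$. The following result is in \cite[Sect.~10]{FP}, and in \cite{FP0} for shuffle algebras.

\begin{theo}\label{generators}
The families $(p_n)_{n\geq1}$ and $(q_n)_{n\geq1}$ generate the same NQSh subalgebra of $End(A)$, and
$$q_n=\sum_{r=1}^n(-1)^{r+1}\sum_{a_1+\ldots+a_r=n}p_{a_1}\prec(p_{a_2}\star\ldots\star p_{a_r}).$$
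\end{theo}

\begin{proof}
The formula is the degree $n$ part of $\pi=Id_A+Id_A\prec\sum_{j\geq1}(-Id_A)^{\star j}$. Conversely, (\ref{fixed}) gives $p_n=q_n+\sum_{0<i<n}q_i\prec p_{n-i}$, which expresses the $p_n$ recursively in terms of the $q_n$.
\end{proof}

\section{Freeness of the quasi-shuffle descent algebra}\label{sect:5}

A word is \emph{decorated} if a positive integer is attached to each of its positions. Packing leaves the decorations in place. Let $\QSh^d_+$ be the span of the nonempty decorated packed words, whose elements we read as functions of decorated words. Its products are defined by splitting (\ref{prod}): for $f,g$ of the same lengths as $x,y$, the number $f(x)g(y)$ is the value at $xy$ of
$$f\prec g\ \text{ if }\min x<\min y,\quad f\bullet g\ \text{ if }\min x=\min y,\quad f\succ g\ \text{ if }\min x>\min y,$$
and the two other products vanish at $xy$.

This is a NQSh algebra \cite{NT1}. Indeed, the seven axioms correspond to the seven nonempty sets of factors of a concatenation $xyz$. Both sides of an axiom have the value $f(x)g(y)h(z)$ if the smallest letter of $xyz$ occurs in exactly these factors, and $0$ otherwise.

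Let $e_d$ be the packed word of length one decorated by $d$. It is the universal version of $q_d$. The \emph{quasi-shuffle descent algebra} $\QDesc$ is the NQSh subalgebra of $\QSh^d_+$ generated by the $e_d$, $d\geq1$.

\ \\
{\bf Notations.}
\begin{enumerate}
\item A decorated Schr\"oder tree is either the trivial tree $\leaf$ or a grafting $t=t_0\vee_{d_1}\ldots\vee_{d_r}t_r$, where $r\geq1$, the $t_i$ are such trees and the $d_i$ are positive integers. Its degree is its total number of decorations.
\item Let $\ST^d$ be the span of the nontrivial trees. For $t$ as above and $s=s_0\vee_{c_1}\ldots\vee_{c_l}s_l$, the products of \cite{LR} are defined recursively by:
\begin{align*}
s\succ t&=(s\star t_0)\vee_{d_1}\ldots\vee_{d_r}t_r,\\
s\prec t&=s_0\vee_{c_1}\ldots\vee_{c_l}(s_l\star t),\\
s\bullet t&=s_0\vee_{c_1}\ldots\vee_{c_l}(s_l\star t_0)\vee_{d_1}\ldots\vee_{d_r}t_r,
\end{align*}
where $\leaf$ is the unit of $\star$. We do not assume that they satisfy any axiom.
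\item A nonempty decorated word factors uniquely as
\begin{equation}\label{factor}
x=x_0\,m_1\,x_1\ldots m_r\,x_r,
\end{equation}
where the $m_i$ are the occurrences of its smallest letter. If $m_i$ is decorated by $d_i$, we put $\varrho(x)=\varrho(x_0)\vee_{d_1}\ldots\vee_{d_r}\varrho(x_r)$. The empty word is sent to $\leaf$.
\item $\Omega(t)$ is the sum of the decorated packed words $\sigma$ such that $\varrho(\sigma)=t$. As a function, it is the indicator of $\varrho^{-1}(t)$.
\end{enumerate}

\begin{theo}\label{free}
The map $\Omega:\ST^d\longrightarrow\QSh^d_+$ is an injective morphism of NQSh algebras, with image $\QDesc$. The algebra $\QDesc$ is the free NQSh algebra on the elements $e_d$, $d\geq1$.
\end{theo}

\begin{proof}
{\it First step.} Let $A$ be any NQSh algebra and let $(a_d)_{d\geq1}$ be elements of $A$. For $h_0,\ldots,h_r\in k\oplus A$, put
$$[h_0,d_1,h_1,\ldots,d_r,h_r]=(h_0\succ a_{d_1}\prec h_1)\bullet(a_{d_2}\prec h_2)\bullet\ldots\bullet(a_{d_r}\prec h_r).$$
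The axioms give, for $g,h\in k\oplus A$:
$$g\succ[h,\ldots]=[g\star h,\ldots],\qquad[\ldots,g]\prec h=[\ldots,g\star h].$$
Writing $[h,\ldots]=h\succ[1,\ldots]$ and using $X\bullet(h\succ Y)=(X\prec h)\bullet Y$, we also get
$$[\ldots,g]\bullet[h,\ldots]=[\ldots,g\star h,\ldots].$$
Define $M(\leaf)=1$ and $M(t_0\vee_{d_1}\ldots\vee_{d_r}t_r)=[M(t_0),d_1,\ldots,d_r,M(t_r)]$. The three identities are the recursions that define the products of trees. By induction on the sum of the degrees, $M:\ST^d\longrightarrow A$ preserves $\prec$, $\succ$ and $\bullet$.

{\it Second step.} Take $A=\QSh^d_+$ and $a_d=e_d$. By definition of the products, $[f_0,d_1,\ldots,d_r,f_r]$ vanishes at $x$ unless the smallest letter of $x$ occurs exactly $r$ times, with decorations $d_1,\ldots,d_r$. In that case its value is $f_0(x_0)\ldots f_r(x_r)$, with the notation of (\ref{factor}). By induction, $M=\Omega$. So $\Omega$ preserves the products, and its image is $\QDesc$: it is a subalgebra, it contains the $e_d=\Omega(\leaf\vee_d\leaf)$, and it is spanned by iterated products of them.

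{\it Last step.} The map $\varrho$ is onto: if the $x_i$ are preimages of the $t_i$, translated so as to have positive letters, then $x_0\,0\,x_1\ldots0\,x_r$, suitably decorated, is a preimage of $t$. So the $\Omega(t)$ are nonzero and have disjoint supports, and $\Omega$ is injective. In particular, $\ST^d$ is a NQSh algebra. For arbitrary $A$ and $(a_d)$, the map $M\circ\Omega^{-1}$ is a morphism from $\QDesc$ to $A$ that sends $e_d$ to $a_d$. It is the only one, since the $e_d$ generate $\QDesc$.
\end{proof}

{\bf Remark.} The proof shows at the same time that $\ST^d$ is the free NQSh algebra on the trees of degree one, which is the theorem of Loday and Ronco \cite{LR}. The seven axioms never have to be checked on trees.

\end{document}
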